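\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\dft}{\delta}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}

\title{Well-Ordering of Defects for Arithmetic Formulas and Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ be the number of ones in a shortest expression for $n$ in $1$, $+$ and $\times$. Altman proved that the defects $\cpx{n}-3\log_3 n$ form a well-ordered set of order type $\omega^\omega$, and that those below $k$ have order type $\omega^k$. We extend this theorem to computations that may start from any positive real number, may subtract, may reuse their results, and, over the integers, may divide. In each of these models the closure of the defect set is homeomorphic to $\omega^\omega$, and its $k$th derived set begins exactly at $k$. This includes the straight-line complexity $\tau(n)$ of Shub and Smale. We determine the models in which the defects are well-ordered. In all of those, including addition-multiplication chains, Altman's theorem holds in full. For formulas in $+,-,\times$ the stable defects are instead ordered like the nonnegative elements of $\Z[T]$.
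\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity} $\cpx{n}$ of a positive integer $n$ counts the ones in a shortest expression for $n$ built from $1$, $+$ and $\times$. Thus $\cpx{7}=6$, with $7=(1+1)(1+1+1)+1$. The subject goes back to Mahler and Popken \cite{MP}, who found the largest number obtainable from a given number of copies of a real $x>0$. For $x=1$ their result gives Selfridge's bound $\cpx{n}\ge 3\log_3 n$; see \cite{Guy}. Altman and Zelinsky \cite{AZ} named the difference $\dft(n)=\cpx{n}-3\log_3 n$ the \emph{defect} of $n$, and Altman found the order type of the set $\D$ of all defects.

\begin{thm}[Altman \cite{Awo}]
\label{altman}
The set $\D$ is well-ordered, with order type $\omega^\omega$. For each integer $k\ge1$, the order type of $\D\cap[0,k)$ is $\omega^k$.
\end{thm}

This was refined in \cite{Aint}. The strongest form we know of is due to Altman and Arias de Reyna. We write $X'$ for the set of limit points of a set $X\subseteq\R$, and put $X^{(0)}=\overline{X}$ and $X^{(k+1)}=(X^{(k)})'$.

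\begin{thm}[Altman and Arias de Reyna \cite{AA}]
\label{aa}
We have $\overline{\D}=\D+\Z_{\ge0}$ and $\D'=\overline{\D}+1$.
\end{thm}

Both theorems concern a single model of computation. Altman \cite[Section 1.4]{Awo} lists four ways to change the model: one may replace the input $1$ by a real number, allow subtraction, allow division, or allow free reuse of results. The idea of carrying the theory of defects to other models is also his; see \cite{Athesis}. In \cite{Aadd} he proved that the defects of addition chains have order type $\omega^\omega$, and observed that subtraction destroys their well-ordering. Complexity has been studied with subtraction \cite{CIOOP}, with other integer inputs \cite{Zhang}, and with reuse \cite{SJ,SS}, but we know of no determination of the order type or the topology of the defect sets in those settings. This paper treats all four changes.

\subsection{Main Result}

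\begin{defn}
A \emph{model} consists of a real input $x>0$, a set of operations $\Omega$ with $\{+,\times\}\subseteq\Omega\subseteq\{+,-,\times,\div\}$, and one of the following two kinds of computation.
\begin{enumerate}
\item A \emph{formula} is a term in $x$ and $\Omega$. Its size is the number of occurrences of $x$.
\item A \emph{circuit} is a sequence $a_0=x,a_1,\ldots,a_\ell$ in which each $a_i$ with $i\ge1$ results from an operation of $\Omega$ on two earlier entries, possibly equal. Its size is $\ell$ and its value is $a_\ell$.
\end{enumerate}
All intermediate results must be positive. If $\div\in\Omega$, we take $x=1$ and require all intermediate results to be integers. From now on $\cpx{v}$ is the least size of a computation of $v$ in the model at hand.
\end{defn}

Positivity is no restriction (Remark~\ref{signs}), and fractions are considered in Section~\ref{variants}. Let
\[
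\rho=\max_{j\ge1}\,(jx)^{1/j},\qquad
\gamma=\lim_{i\to\infty}2^{-i}\log_2x_i,
\]
where $x_0=x$ and $x_{i+1}=\max(2x_i,x_i^2)$. Then $\rho>1$ and $\gamma>0$.

\begin{defn}
The \emph{defect} of a number $v$ computable in the model is
\[
\dft(v)=\begin{cases}
\cpx{v}-\log_\rho v&\text{for formulas,}\\
\cpx{v}-\log_2(\gamma^{-1}\log_2v)&\text{for circuits, where we require }v>1.
\end{cases}
\]
The set of all defects is $\D$. The set $\D_{st}$ of \emph{stable} defects consists of the defects that are least in their class modulo $1$.
\end{defn}

For $x=1$ we have $\rho=3^{1/3}$ and $\gamma=1/2$. So formulas in $1,+,\times$ give the original defect. Circuits in $1,+,\times$ are the addition-multiplication chains. Circuits in $1,+,-,\times$ give $\dft(n)=\tau(n)-1-\log_2\log_2n$, where $\tau$ is the function of Shub and Smale \cite{SS}.

Call a model \emph{one-sided} if it uses formulas without subtraction, or if it uses circuits with $\Omega=\{+,\times\}$ and $x\ge1$.

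\begin{thm}
\label{main}
The following hold in every model.
\begin{enumerate}
\item For each integer $k\ge0$, the least element of $\D^{(k)}$ is $k$. The set $\overline{\D}$ is homeomorphic to $\omega^\omega$, and for $k\ge1$ the set $\overline{\D}\cap[0,k]$ is homeomorphic to $\omega^k+1$.
\item The set $\D$ is well-ordered if and only if the model is one-sided. In that case $\D$ has order type $\omega^\omega$, and $\D\cap[0,k)$ has order type $\omega^k$ for $k\ge1$.
\end{enumerate}
\end{thm}

We also extend Theorem~\ref{aa}, and this yields exact order types in cases where well-ordering fails. Order $\Z[T]$ by declaring a polynomial positive when its leading coefficient is positive.

\begin{thm}
\label{selfsim}
For formulas without division, and for circuits without subtraction, we have
\[
\overline{\D}=\D+\Z_{\ge0}\qquad\text{and}\qquad\D'=\overline{\D}+1,
\]
and $\D_{st}$ is the set of isolated points of $\overline{\D}$. If such a model is not one-sided, there is an order isomorphism from $\D_{st}$ to $\{f\in\Z[T]:f\ge0\}$ under which, for $k\ge1$, the defects below $k$ correspond to the polynomials of degree below $k$.

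For formulas with division, both displayed identities are false.
\end{thm}

Theorems~\ref{altman} and~\ref{aa} are special cases of these results. We do not use them in the proofs.

\subsection{Formal Fractions and Schemes}

Altman's strategy is to cover the numbers of bounded defect by finitely many families, which in his setting are given by low-defect polynomials. We follow that strategy, but construct the families differently.

For formulas we track the numerator and the denominator without cancelling common factors. A suitable norm of this pair, normalized by the size, shrinks at every operation except multiplication or division by an optimal subformula. This bounds the shape of a formula of low defect.

A circuit of low defect consists of boundedly many runs of squarings joined by boundedly many other steps. We call such a pattern a scheme. The main difficulty is subtraction, since cancellation late in a circuit can uncover small terms that were added much earlier. We record the terms that can be uncovered in a graph. The rank of this graph bounds the number of times one can pass to a limit, and is itself bounded by the defect.

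\subsection{Variant Results}

In Section~\ref{variants} we allow fractions as intermediate results in the computation of an integer. Theorem~\ref{main} remains true in three of the four models with division. For the fourth, circuits with all four operations, we prove that $\overline{\D}$ is still homeomorphic to $\omega^\omega$, and that $ck-1\le\min\D^{(k)}\le k$ for a constant $c>0$.

\subsection{Open Questions}

We leave two cases undecided. The first is whether $\min\D^{(k)}=k$ in the variant just mentioned; Remark~\ref{obstacle} explains the obstacle. The second is whether $\D'=\overline{\D}+1$ for circuits with subtraction.

\section{Properties of the defect}

Fix a model. From here on $\log$ means $\log_2$, and $\log^+=\max(\log,0)$. The defect of a \emph{computation} is defined like that of its value $v$, with its size in place of $\cpx{v}$. It belongs to the set
\[
\E:=\D+\Z_{\ge0}.
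\]

\begin{rem}
\label{signs}
Suppose $-\in\Omega$. If $a$, $b$ and $a\circ b$ are nonzero, then $|a\circ b|$ results from $|a|$ and $|b|$ by one operation of $\Omega$. A nonzero result with a zero operand has the same absolute value as its other operand. So a computation of $v\ne0$ with intermediate results of any sign gives a computation of $|v|$, of no greater size, with positive intermediate results.
\end{rem}

\subsection{Formal fractions}

An \emph{expression} is any term in $x$ and $\Omega$, with no condition on intermediate results. Put $r=1/\rho$. To each expression $E$ we attach a vector $(P(E),Q(E))$. The vector of $x$ is $(rx,r)$. If $E_1$ and $E_2$ have vectors $(P_1,Q_1)$ and $(P_2,Q_2)$, then
\begin{align*}
E_1\pm E_2&\ \text{ has vector }\ (P_1Q_2\pm P_2Q_1,\ Q_1Q_2),\\
E_1\times E_2&\ \text{ has vector }\ (P_1P_2,\ Q_1Q_2),\\
E_1\div E_2&\ \text{ has vector }\ (P_1Q_2,\ Q_1P_2).
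\end{align*}
We regard these rules as bilinear operations on $\R^2$. A formula of size $n$ has $P,Q>0$ and value $P/Q$. The number $q=\rho^nQ$ is a positive integer, equal to $1$ if there is no division, and the defect of the formula is
\begin{equation}
\label{formuladft}
-\log_\rho P+\log_\rho q.
\end{equation}

Let $\bu_j=(jxr^j,r^j)$ be the vector of a sum of $j\ge1$ copies of $x$. Its coordinates are at most $1$ and $r$ respectively. A vector $(a,b)$ \emph{dominates} $E$ if $|P(E)|\le a$ and $|Q(E)|\le b$.

\begin{lem}
\label{dominate}
Every expression is dominated by some $\bu_j$. In particular $|P(E)|\le1$ and $|Q(E)|\le r$.
\end{lem}

\begin{proof}
The vector of $x$ is $\bu_1$. If $\bu_i$ dominates $E_1$ and $\bu_j$ dominates $E_2$, then $\bu_{i+j}$ dominates $E_1\pm E_2$, and $\bu_i$ dominates $E_1\times E_2$ and $E_1\div E_2$.
\end{proof}

\subsection{Producing limit points}

\begin{prop}
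\label{basic}
We have:
\begin{enumerate}
\item The least defect is $0$.
\item Every point of $\E+1$ is the limit of a strictly increasing sequence in $\E$.
\item If the model is not one-sided, every point of $\E+1$ is also the limit of a strictly decreasing sequence in $\E$.
\end{enumerate}
\end{prop}

\begin{proof}
For formulas, defects are nonnegative by \eqref{formuladft} and Lemma~\ref{dominate}. Choose $j$ with $jx=\rho^j$; then $\dft(jx)=0$. If $v$ is computable, then $v\rho^{jn}+x$ has a formula of size $\cpx{v}+jn+1$, whose defect increases to $\dft(v)+1$ as $n\to\infty$. With subtraction, $v\rho^{jn}-x$ gives a decreasing sequence.

For circuits, induction gives $a_i\le x_i$. The sequence $2^{-i}\log x_i$ is nondecreasing, and it is constant once $x_i\ge2$. This proves (1). For (2), use the circuit for $v^{2^n}+x$ of size $\cpx{v}+n+1$. For (3), use $v^{2^n}-x$ if $-\in\Omega$, use $v^{2^n}/v$ if $\div\in\Omega$, and use $v^{2^n}x$ if $x<1$.
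\end{proof}

\section{Formulas of low defect}

\subsection{Bounding the shape of a formula}

\begin{defn}
An expression is \emph{pure} if it is a product of one or more factors, each of which is a sum of $j$ copies of $x$ for some $j$ with $jx=\rho^j$.
\end{defn}

A pure expression of size $n$ has vector $(1,r^n)$. For $x=1$ these are the usual expressions for powers of $3$.

\begin{lem}
\label{gap}
There is $\theta<1$ such that $|P(E)|\le\theta$ and $|Q(E)|\le\theta$ whenever $E$ is not pure.
\end{lem}

\begin{proof}
Let $\theta$ be the supremum of $r$, of the numbers $(j-1+r)xr^j$ for $j\ge1$, and of those numbers $jxr^j$ that are less than $1$. All these numbers are less than $1$ and the two sequences tend to $0$, so $\theta<1$. It remains to bound $|P(E)|$, which we do by induction. If $E$ is a product, one of its factors is impure, and the bound follows. If $E$ is a quotient, then $|P(E)|\le r$.

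Otherwise $E$ is formed by additions and subtractions from terms $F_1,\ldots,F_m$, each of which is $x$, a product or a quotient. Suppose all of them are $x$. Then $|P(E)|=mxr^m<1$ if no subtraction occurs, and $|P(E)|\le(m-2)xr^m$ if one does.

Finally suppose that one term, say $F_1$, is a product or a quotient, so that $m\ge2$. For some $i$ it is dominated by $(ixr^i,r^{i+1})$ or by $(ixr^{i+1},r^i)$. Dominate each other term by some $\bu_j$, and let $l\ge1$ be the sum of these indices $j$. Then
\[
|P(E)|\le\max(i+rl,\ ri+l)\,xr^{i+l}\le(i+l-1+r)\,xr^{i+l}\le\theta.\qedhere
\]
\end{proof}

If $\div\notin\Omega$, define a norm on $\R^2$ by $\nu(P,Q)=|P|+\frac{2}{1-r}|Q|$. If $\div\in\Omega$, let $\nu(P,Q)=(P^2+2Q^2)^{1/2}$. Write $\nu(E)$ for the norm of the vector of $E$.

\begin{lem}
\label{contract}
There is $\lambda<1$ with the following property. Let $E$ have operands $F$ and $H$, in either order. Then $\nu(E)\le\lambda\nu(F)$, unless $H$ is pure and $E$ is $F\times H$, $H\times F$ or $F\div H$. In those cases $\nu(E)\le\nu(F)$.
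\end{lem}

\begin{proof}
For $F\times H$, $H\times F$ and $F\div H$, this follows from Lemmas~\ref{dominate} and~\ref{gap}. In the remaining cases put $P=|P(F)|$ and $Q=|Q(F)|$.

If $\div\notin\Omega$, then $E$ is a sum or a difference, and
\[
\nu(E)\le rP+Q+\tfrac{2r}{1-r}Q\le\tfrac{1+r}{2}\,\nu(F).
\]

If $\div\in\Omega$, then $x=1$ and $r^3=1/3$, so $1/2<2r^2<1$. For an upper bound we may replace the vectors of $F$ and $H$ by $(P,Q)$ and some $\bu_j$, and a subtraction by an addition. The sum with $\bu_1$ has squared norm
\[
r^2\big((P+Q)^2+2Q^2\big)=r^2\big(2P^2+4Q^2-(P-Q)^2\big)\le2r^2\nu(P,Q)^2,
\]
and the sum with $\bu_j$ is obtained by repeating this operation $j$ times. For $E=H\div F$, the bound $jr^j\le1$ gives
\[
\nu(E)^2\le r^{2j}(j^2Q^2+2P^2)\le Q^2+2r^2P^2\le2r^2\nu(F)^2.\qedhere
\]
\end{proof}

The trees in the next proposition take the place of low-defect polynomials.

\begin{prop}
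\label{trees}
For each $\varepsilon>0$ there is a finite set of trees of operations in $\Omega$ with the following property. Every expression with $|P(E)|\ge\varepsilon$ has the same vector as an expression obtained from one of the trees by placing $x$ or a pure expression at each leaf.
\end{prop}

\begin{proof}
View the maximal pure subexpressions of $E$ as leaves. Call an internal node \emph{idle} if it has the form $F\times H$, $H\times F$ or $F\div H$ with $H$ pure. Deleting each idle node together with its leaf $H$ leaves a reduced tree. If this tree has depth $d$, then Lemma~\ref{contract}, applied along a longest path, gives $\varepsilon\le\nu(E)\le\lambda^d\nu(1,1)$. So there are finitely many possible reduced trees. A chain of consecutive idle nodes has the same effect on vectors as at most one multiplication and at most one division by pure expressions. Restoring the idle nodes in this form gives finitely many trees.
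\end{proof}

\subsection{Limits of formulas}

Let
\[
\M=\{0\}\cup\{\pm r^iP(E): i\in\Z_{\ge0},\ E\text{ an expression}\}.
\]
This set contains $1$ and $r$ and is closed under multiplication. By induction, $Q(E)\in r\M$ for every expression $E$.

\begin{prop}
\label{formlimit}
Suppose the numbers $|P(E_n)|$ are distinct and tend to $c>0$. Then $c\in r\M$. If $-\notin\Omega$, the sequence $|P(E_n)|$ is not increasing.
\end{prop}

\begin{proof}
By Proposition~\ref{trees}, after passing to a subsequence we may assume that all $E_n$ come from one tree, and that each leaf either has a constant vector or is pure of strictly increasing size. Without subtraction, $P(E_n)$ is a polynomial with nonnegative coefficients in the coordinates of the leaves, and so it is nonincreasing. This proves the second claim.

Let $V$ be the set of vectors of expressions. If $-\in\Omega$, enlarge $V$ by allowing any changes of sign in the two coordinates. Then $V$ is closed under the operations of $\Omega$, since changing signs in the operands can only change signs in the result and exchange $+$ with $-$. Put
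\[
W=\M\cdot\big(V\cup\{(1,0),(0,1)\}\big).
\]
This set is also closed under the operations of $\Omega$. Indeed, by bilinearity we need only combine $(1,0)$ or $(0,1)$ with a vector $(P,Q)\in V\cup\{(1,0),(0,1)\}$. A sum with $(0,1)$ gives $(P,Q)$, and a difference with $(0,1)$ gives $(\pm P,Q)$. In all other cases one coordinate of the result is $0$ and the other is $\pm P$ or $\pm Q$, which lies in $\M$.

We claim that at each node of the tree, the sequence of vectors is of one of three types:
\begin{enumerate}
\item[(a)] it is constant;
\item[(b)] its first coordinate is constant and its second tends to $0$;
\item[(c)] it tends to an element of $rW$.
\end{enumerate}
In each case the limit lies in $W$. The leaves have type (a) or (b). A node with a child of type (c) has type (c) by bilinearity, and a node with two children of type (a) has type (a). In the remaining case one child has type (b), with limit $(P_1,0)$, and the other has type (a) or (b), with limit $(P_2,Q_2)$. Here $P_1\in\M$ and $Q_2\in r\M$. Their product has type (b). Any other operation, in either order, has limit $(\pm P_1Q_2,0)$ or $(0,P_1Q_2)$, and so has type (c).

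Since the $|P(E_n)|$ are distinct, the root has type (c). Thus $c\in r\M$.
\end{proof}

\begin{cor}
\label{formcor}
Let $\F=\{-\log_\rho c: c\in\M,\ c>0\}$. In a model that uses formulas:
\begin{enumerate}
\item $\F'\subseteq\F+1\subseteq\F\subseteq[0,\infty)$, and $\F$ is well-ordered if $-\notin\Omega$.
\item $\E\subseteq\bigcup_{q\in\N}(\F+\log_\rho q)$, and $\E=\F$ if $\div\notin\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
A bounded sequence in $\F$ has a subsequence of the form $i-\log_\rho|P(E_n)|$ with $i$ fixed, so (1) follows from Proposition~\ref{formlimit}. The inclusion in (2) follows from \eqref{formuladft}. Without division we have $q=1$, so $\E\subseteq\F$, and Remark~\ref{signs} gives the reverse inclusion.
\end{proof}

\section{Circuits of low defect}

In this section the model uses circuits. Every permitted step satisfies
\begin{equation}
\label{growth}
1+\log^+(a\circ b)\le(1+\log^+a)+(1+\log^+b).
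\end{equation}

\subsection{Schemes}

\begin{defn}
A \emph{scheme} $S$ is a finite sequence of gates, beginning with the input $x$. Each later gate is either an \emph{ordinary gate}, which applies an operation of $\Omega$ to two earlier gates, or a \emph{power gate}. We denote the power gates, in order, by $Y_1,\ldots,Y_t$. The gate just before $Y_j$ is $R_{j-1}$, and the last gate is $R_t$.

An \emph{instance} of $S$ is given by positive integers $\bk=(k_1,\ldots,k_t)$. In it, $Y_j$ is computed from $R_{j-1}$ by $k_j$ squarings. The instance is \emph{valid} if it is a circuit of the model with value greater than $1$. We write $\E(S,K)$ for the set of defects of the valid instances with all $k_j\ge K$.
\end{defn}

Fixing one $k_j$ and writing out its squarings as ordinary gates gives a scheme with $t-1$ power gates. Hence, for every $K$,
\begin{equation}
\label{cover}
\E(S,1)=\E(S,K)\cup\bigcup_{S^*}\E(S^*,1),
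\end{equation}
where $S^*$ runs over finitely many schemes with $t-1$ power gates.

The next lemma adapts the classical bound on the number of nondoubling steps in an addition chain \cite[Section 4.6.3]{Knuth}. Compressing the runs of doublings is also a familiar device there; see for instance \cite{Mas}.

\begin{lem}
\label{schemes}
There is a constant $C$, depending only on $x$, such that every circuit of defect at most $s$ is an instance of a scheme with at most $C(s+1)$ gates.
\end{lem}

\begin{proof}
Call step $i$ a squaring if it is $a_i=a_{i-1}\times a_{i-1}$. Let $f$ count the steps $i\ge2$ that are not squarings, and put $h_i=1+\max_{j\le i}\log^+a_j$. We always have $h_i\le2h_{i-1}$. At the $f$ counted steps we have $h_i\le h_{i-1}+h_{i-2}$: either some operand precedes $a_{i-1}$ and \eqref{growth} applies, or else $h_i\le h_{i-1}+1$.

So $h_i\le h_0b_i$, where $b_0=1$, and where $b_i=b_{i-1}+b_{i-2}$ at the counted steps and $b_i=2b_{i-1}$ at the others. By induction each ratio $b_i/b_{i-1}$ lies in $[3/2,2]$. Hence it is at most $5/3$ at the counted steps, and
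\[
\gamma2^{\ell-s}\le\log a_\ell\le h_0\,2^\ell(5/6)^f.
\]
Thus $f=O(s+1)$. Keep as gates $a_0$, $a_\ell$, and the result, operands and predecessor of every step that is not a squaring. Consecutive kept entries are joined by one such step or by a run of squarings. This gives a scheme with at most $4f+6$ gates.
\end{proof}

\subsection{The limiting defect of a scheme}

Call $S$ \emph{unbounded} if $\E(S,K)\ne\emptyset$ for all $K$, and fix such a scheme. Limits and asymptotic notation will refer to valid instances with $\min k_j\to\infty$. Put $L_j=2^{k_1+\cdots+k_j}$, with $L_0=1$. If $S$ has $m$ ordinary gates, the defect of an instance is
\begin{equation}
\label{instdft}
m-\log\big(\gamma^{-1}L_t^{-1}\log R_t\big).
\end{equation}

Treating the $Y_j$ as indeterminates makes each gate an element of $\R(Y_1,\ldots,Y_t)$. By induction this rational function is defined at each valid instance and takes the value of the gate there. In particular it is nonzero.

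The \emph{degree} of a rational function in one variable will mean the degree of its numerator minus that of its denominator. Its \emph{leading coefficient} is the quotient of their leading coefficients. For a gate $g$, put $g_t=g$. For $j=t,\ldots,1$, let $e_j(g)$ be the degree of $g_j$ in $Y_j$, and let $g_{j-1}\in\R(Y_1,\ldots,Y_{j-1})$ be the leading coefficient. Finally put
\[
d_j=e_j(R_j),\qquad \eta_g=\log g-\sum_je_j(g)\log Y_j.
\]

\begin{defn}
An unbounded scheme $S$ is \emph{regular} if $R_0>1$ and $d_j\ge1$ for $1\le j\le t$. In that case we put
\[
\dft(S)=m-\log\big(\gamma^{-1}d_1\cdots d_t\log R_0\big).
\]
\end{defn}

\begin{prop}
\label{asymp}
Let $S$ be unbounded.
\begin{enumerate}
\item If $S$ is regular, then each $L_j^{-1}\log Y_j$ has a positive limit, each $\eta_g$ is $O(1)$, and the defects of the instances tend to $\dft(S)$.
\item If $S$ is not regular, then the defects of the instances tend to $\infty$.
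\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $L_i^{-1}\log Y_i$ tends to $d_1\cdots d_{i-1}\log R_0>0$ for $1\le i\le j$. Then $\log Y_1\to\infty$, and $\log Y_i/\log Y_{i-1}\to\infty$ for $1<i\le j$. So every nonzero polynomial in $Y_1,\ldots,Y_j$ is asymptotic to its lexicographically leading term. Hence $\eta_g=O(1)$ for every gate $g$ that involves only these variables, and in particular
\[
L_j^{-1}\log R_j\to d_1\cdots d_j\log R_0.
\]
Since $L_{j+1}^{-1}\log Y_{j+1}=L_j^{-1}\log R_j$ for $0\le j<t$, part (1) follows by induction and \eqref{instdft}.

For (2), let $j$ be the first index at which regularity fails, with $j=0$ if $R_0\le1$. The same induction gives $\log^+R_j=o(L_j)$. If $j<t$, then $\log^+Y_{j+1}=o(L_{j+1})$, and by \eqref{growth} every earlier gate has $\log^+g=O(L_j)=o(L_{j+1})$. Applying \eqref{growth} to the later gates, we get $\log^+R_t=o(L_t)$, as we do when $j=t$. Now use \eqref{instdft}.
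\end{proof}

\begin{cor}
\label{subseq}
A convergent sequence of distinct defects has a subsequence consisting of defects of instances of one regular scheme $S$, with $\dft(S)$ equal to its limit.
\end{cor}

\begin{proof}
Take shortest circuits. By Lemma~\ref{schemes} we may assume that they are instances of one scheme, and that each $k_j$ is constant or tends to $\infty$. Write out the constant runs as ordinary gates and apply Proposition~\ref{asymp}.
\end{proof}

For the rest of this section $S$ is regular. We give the input \emph{level} $0$, the gate $Y_j$ level $j$, and an ordinary gate the larger of the levels of its operands. A gate of level $j$ lies in $\R(Y_1,\ldots,Y_j)$, and its value depends only on $k_1,\ldots,k_j$. By regularity $R_j$ has level $j$.

An ordinary gate of positive level is \emph{near} if its operands have the same level. Otherwise it is \emph{far}, and its operand of smaller level is its \emph{lower operand}. Sums and differences are called \emph{additive} gates.

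\begin{lem}
\label{cost}
Every gate $g$ of level $j\ge1$ has $e_j(g)\ge0$. The number of ordinary gates of positive level that are not near products is at most $\dft(S)$.
\end{lem}

\begin{proof}
Without division the gates are polynomials. With division their values are positive integers, while $e_j(g)<0$ would force $g\to0$ by Proposition~\ref{asymp}. This proves the first claim.

Let level $j$ contain $m_j$ ordinary gates, of which $\mu_j$ are near products. As we run through the gates of level $j\ge1$, the largest degree in $Y_j$ seen so far starts at $1$. By the first claim it grows only at near products, and there it at most doubles. So $d_j\le2^{\mu_j}$. Also $m_0\ge\cpx{R_0}\ge\log(\gamma^{-1}\log R_0)$. Hence $\dft(S)\ge\sum_{j\ge1}(m_j-\mu_j)$.
\end{proof}

\subsection{Circuits without subtraction}

\begin{prop}
\label{nosub}
Suppose $-\notin\Omega$. Then either $\dft(S)\in\E+1$, or every valid instance of $S$ has defect $\dft(S)$. If the model is one-sided, every valid instance has defect at most $\dft(S)$.
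\end{prop}

\begin{proof}
Each gate is a quotient of polynomials with nonnegative coefficients, so the degree of a sum is the larger of the degrees of its operands. Together with Lemma~\ref{cost}, this shows that a sum or far gate of level $j\ge1$ has the same degree in $Y_j$ as one of its operands of level $j$.

Given a computable $y>1$, replace each gate $g$ of level $j$ by $y^{e_j(g)}$. This computes $y^{d_j}$ from $y$, and only the near products and near quotients cost a step. The divisions are exact, since the exponents are nonnegative. Starting from $R_0$ and doing this for $j=1,\ldots,t$, we compute $v=R_0^{d_1\cdots d_t}$. Note that $\dft(S)=\dft(v)+m-\cpx{v}$.

If some gate of positive level is a sum or is far, we have saved a step, so $\cpx{v}<m$ and $\dft(S)\in\E+1$. If there is no such gate, then $R_j=Y_j^{d_j}$ for all $j\ge1$, and \eqref{instdft} equals $\dft(S)$.

In a one-sided model all values are at least $1$, and each gate is a polynomial whose nonzero coefficients are at least $1$. So $R_j\ge Y_j^{d_j}$, and \eqref{instdft} is at most $\dft(S)$.
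\end{proof}

\subsection{The graph of a scheme}

We now allow any $\Omega$. We build a graph $G$ on the vertices $0,\ldots,t$, possibly with multiple edges, by drawing the edges that descend from $j$ for $j=t,\ldots,1$ in turn. On reaching $j$, we declare this level \emph{open} if
\begin{enumerate}
\item[(i)] it contains a near gate that is not a product, or
\item[(ii)] two distinct edges already drawn end at $j$, and their upper ends are equal or are joined by a path through vertices greater than $j$.
\end{enumerate}
Otherwise it is \emph{closed}. We then draw the following edges.
\begin{itemize}
\item For each far product or far quotient of level $j$, draw an edge from $j$ to the level of its lower operand. The edge is \emph{labelled} by that operand.
\item If level $j$ is open, do the same for each far additive gate of level $j$.
\item If level $j$ contains an additive gate, draw one unlabelled edge from $j$ to $0$.
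\end{itemize}
The \emph{rank} of a graph is its number of vertices minus its number of components.

\begin{lem}
\label{rank}
The rank of $G$ is at most $\dft(S)$.
\end{lem}

\begin{proof}
Let level $j$ have $f_j$ far gates. If it is open, at most $f_j+1$ edges descend from $j$. If it is closed, at most $f_j$ do, because its additive gates are far and contribute no labelled edges.

Insert the vertices in the order $t,\ldots,0$. Each one raises the rank by the number of existing components to which it is joined. So the rank of $G$ is at most its number of edges minus the number of levels satisfying (ii). This is at most $\sum f_j$ plus the number of levels satisfying (i), which is at most $\dft(S)$ by Lemma~\ref{cost}.
\end{proof}

The next lemma shows that cancellation can uncover only what $G$ records.

\begin{lem}
\label{reach}
Let $g$ be a gate of level $s$. If $e_j(g)\ne0$, there is a descending path of labelled edges from $s$ to $j$, possibly of length zero.
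\end{lem}

\begin{proof}
Call $j$ \emph{reachable} if there is such a path. Put $\Gamma_s=\{g\}$. For $j<s$, let $\Gamma_j$ consist of the gates of level at most $j$ that label an edge whose upper end is reachable and greater than $j$. Let $\K_j\subseteq\R(Y_1,\ldots,Y_j)$ be the field generated over $\R$ by $\Gamma_j$. The members of $\Gamma_j$ of level less than $j$ belong to $\Gamma_{j-1}$.

We have $g_s=g\in\K_s$, and $e_j(g)=0$ for $j>s$. Suppose that $1\le j\le s$ and $g_j\in\K_j$. We show that $g_{j-1}\in\K_{j-1}$, and that $j$ is reachable if $e_j(g)\ne0$.

If $\Gamma_j$ has no member of level $j$, then $g_j\in\K_{j-1}$, so $e_j(g)=0$ and $g_{j-1}=g_j$. Assume then that $\Gamma_j$ has a member $h$ of level $j$. In this case $j$ is reachable, so the labels of the edges descending from $j$ lie in $\Gamma_{j-1}$.

If level $j$ is open, these labels include the lower operands of all its far gates. So every gate of level $j$ lies in $\K_{j-1}(Y_j)$. Hence so does $g_j$, and its leading coefficient $g_{j-1}$ lies in $\K_{j-1}$.

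If level $j$ is closed, then $h$ is the only member of $\Gamma_j$ of level $j$. Indeed, two such members would label distinct edges ending at $j$ whose upper ends are joined through $s$, giving (ii). Thus $g_j=\varphi(h)$ for a rational function $\varphi$ over $\K_{j-1}$.

Moreover, every gate of this closed level has positive degree in $Y_j$ and leading coefficient in $\K_{j-1}$. This is true of $Y_j$ and is preserved by near products. A far additive gate changes the leading term at most by a sign. A far product or quotient multiplies it by an element of $\K_{j-1}$, since Lemma~\ref{cost} rules out dividing the lower operand by a gate of positive degree. There are no other gates in the level.

So if $h$ has leading coefficient $b$, and $\varphi$ has degree $d$ and leading coefficient $c$, then $g_{j-1}=cb^d\in\K_{j-1}$.
\end{proof}

\begin{defn}
A \emph{parameter} for an edge with ends $i<j$ is a function of $(k_{i+1},\ldots,k_j)\in\N^{j-i}$, with values in a Euclidean space, that tends to $0$ as $k_{i+1}+\cdots+k_j\to\infty$.
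\end{defn}

\begin{prop}
\label{poly}
There are an integer $K$ and one parameter for each edge of $G$ such that, on the valid instances with all $k_j\ge K$, the quantity $L_t^{-1}\log R_t$ is a fixed polynomial in the coordinates of the parameters.
\end{prop}

\begin{proof}
Choose $K$ so that all $\eta_g$ are bounded on these instances. To a labelled edge with ends $i<j$, assign $L_i/L_j$. To the unlabelled edge from $j$, assign the vector $(\eta_g/L_j)_g$, where $g$ runs over the additive gates of level $j$. This vector depends only on $k_1,\ldots,k_j$. We set it to $0$ when these do not extend to one of the instances under consideration.

For a gate $g$ of level $j$ put $u(g)=L_j^{-1}\log g$. We show by induction along the scheme that $u(g)$ is a polynomial in the parameters. At level $0$ it is constant, and $u(Y_j)=u(R_{j-1})$. A near product or quotient of $a$ and $b$ has $u(g)=u(a)\pm u(b)$. A far one, with lower operand $b$ of level $i$, has $u(g)=\pm u(a)\pm(L_i/L_j)u(b)$, and $L_i/L_j$ is a parameter. An additive gate has
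\[
u(g)=\frac{\eta_g}{L_j}+\sum_{i=1}^{j}e_i(g)\frac{L_i}{L_j}\,u(Y_i).
\]
By Lemma~\ref{reach}, $L_i/L_j$ is a product of parameters whenever $e_i(g)\ne0$.
\end{proof}

\section{Facts from order theory and topology}

We will use freely that $X\mapsto X^{(k)}$ commutes with translations and with locally finite unions.

\begin{prop}
\label{graphcb}
Let $G$ be a loopless graph of rank $n$ on $0,\ldots,t$, with a parameter for each edge, and let $F\colon\N^t\to\R$ be a polynomial in the coordinates of these parameters. Then $F(\N^t)^{(n+1)}=\emptyset$.
\end{prop}

\begin{proof}
Let $p$ be a point of the compact space $(\N\cup\{\infty\})^t$. Say that $p$ \emph{cuts} an edge with ends $i<j$ if $p_l=\infty$ for some $l$ with $i<l\le j$. Giving the parameters of cut edges the value $0$ extends $F$ continuously to this space. Let $G_p$ be $G$ with the cut edges removed, and let $w(p)$ be $n$ minus the rank of $G_p$. Then $0\le w(p)\le n$.

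Every $q$ close enough to $p$ agrees with $p$ wherever $p$ is finite, so $G_q\supseteq G_p$. If $G_q=G_p$, then $F(q)=F(p)$. Otherwise $G_q$ contains an edge with ends $i<l\le j$, where $p_l=\infty$. No edge of $G_p$ joins $\{0,\ldots,l-1\}$ to $\{l,\ldots,t\}$, so this edge joins two components of $G_p$, and $w(q)<w(p)$.

We show by induction that each point of $F(\N^t)^{(k)}$ is $F(p)$ for some $p$ with $w(p)\ge k$. For $k=0$ this follows from compactness. A point $z$ of the next derived set is a limit of values $F(q_i)\ne z$ with $w(q_i)\ge k$. We may assume $q_i\to p$. Then $F(p)=z$, and the previous paragraph gives $w(p)\ge k+1$. Taking $k=n+1$ finishes the proof.
\end{proof}

Mazurkiewicz and Sierpi\'nski \cite{MS} proved that if $\alpha\ge1$ is a countable ordinal, then a compact metric space whose $\alpha$th derived set is a single point is homeomorphic to $\omega^\alpha+1$.

\begin{prop}
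\label{ms}
Let $X\subseteq[0,\infty)$.
\begin{enumerate}
\item If each $X^{(k)}$ is nonempty and $\min X^{(k)}\to\infty$, then $\overline{X}$ is homeomorphic to $\omega^\omega$.
\item Let $k\ge1$. If $\min X^{(k)}=k$ and $k\in(X\cap[0,k])^{(k)}$, then $\overline{X}\cap[0,k]$ is homeomorphic to $\omega^k+1$. If also $X$ is well-ordered, then $X\cap[0,k)$ has order type $\omega^k$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) every $X^{(k)}$ is unbounded, so the $\omega$th derived set of the compact space $\overline{X}\cup\{\infty\}$ is $\{\infty\}$. Hence this space is homeomorphic to $\omega^\omega+1$, with $\infty$ corresponding to $\omega^\omega$. In (2) the $k$th derived set of $\overline{X}\cap[0,k]$ is $\{k\}$, which gives the homeomorphism.

If $X$ is well-ordered then so is $\overline{X}$. Since $\overline{X}$ is closed in $\R$, its increasing enumeration $\phi$ by an ordinal is a homeomorphism. The $k$th derived set of an ordinal, if nonempty, begins at $\omega^k$. So $\phi(\omega^k)=k$, and $X\cap[0,k)$ has order type at most $\omega^k$. It contains the isolated points $\phi(\beta+1)$ for $\beta<\omega^k$, so its order type is exactly $\omega^k$.
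\end{proof}

The recursion in the next proof resembles the one Boyd and Mauldin \cite{BM} used for the Pisot numbers.

\begin{prop}
\label{twosided}
Let $X\subseteq[0,\infty)$ be closed, with $0\in X$ and $X'=X+1$. Suppose every limit point of $X$ is a limit from both sides. Then the set $I$ of isolated points of $X$ is order isomorphic to $\{f\in\Z[T]:f\ge0\}$, with $I\cap[0,k)$ corresponding to the polynomials of degree less than $k$ for each $k\ge1$.
\end{prop}

\begin{proof}
The bounded components of $\R\setminus X$ are the intervals $(s,s^+)$, where $s\in I$ and $s^+$ is its successor in $X$. So the components of $\R\setminus X'$ are $(-\infty,1)$ and the intervals $J_s=(s+1,s^++1)$. The set $I$ has no limit point inside any of these, and it accumulates from inside at each finite endpoint. Thus $I\cap[0,1)$ is ordered like $\Z_{\ge0}$, and each $I\cap J_s$ like $\Z$. Since $k\in X$, the interval $J_s$ lies below $k+1$ if $s<k$, and above $k+1$ otherwise.

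Define $\psi$ on $I\cap[0,k)$ by induction on $k$. Map $I\cap[0,1)$ increasingly onto $\Z_{\ge0}$. Once $\psi(s)$ is defined, map $I\cap J_s$ increasingly onto $T\cdot(\psi(s)+1)+\Z$. These cosets partition the positive nonconstant polynomials and are ordered as the $\psi(s)$ are. So $\psi$ is the required isomorphism.
\end{proof}

\section{Well-ordering of defects}

We return to an arbitrary model, and first locate the derived sets of $\D$.

\begin{prop}
\label{upper}
For every $k\ge0$ we have $\D^{(k)}\subseteq[k,\infty)$.
\end{prop}

\begin{proof}
For formulas, Corollary~\ref{formcor} gives $\F^{(k)}\subseteq\F+k\subseteq[k,\infty)$. It also covers $\D$ by a locally finite union of translates of $\F$ by nonnegative numbers, and the claim follows.

For circuits, fix $\alpha<k$. By Lemma~\ref{schemes} it suffices to show that $\alpha\notin\E(S,1)^{(k)}$ for each scheme $S$. By \eqref{cover} and induction on the number of power gates, it suffices to find $K$ with $\alpha\notin\E(S,K)^{(k)}$. Unless $S$ is regular and $\dft(S)=\alpha$, Proposition~\ref{asymp} shows that $\E(S,K)$ misses a neighborhood of $\alpha$ for large $K$.

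In the remaining case, the graph of $S$ has rank less than $k$ by Lemma~\ref{rank}. By Propositions~\ref{poly} and~\ref{graphcb}, for large $K$ the values of $L_t^{-1}\log R_t$ have empty $k$th derived set. By \eqref{instdft}, $\E(S,K)$ is the image of these values under a homeomorphism $(0,\infty)\to\R$. So $\E(S,K)^{(k)}$ is empty too.
\end{proof}

\begin{prop}
\label{lower}
For every $k\ge0$ we have $k\in(\D\cap[0,k])^{(k)}$.
\end{prop}

\begin{proof}
By Proposition~\ref{basic}(2) and induction on $j$, the set $(\E\cap[0,k])^{(j)}$ contains $(\E+j)\cap[0,k]$. As $0\in\E$, we get $k\in(\E\cap[0,k])^{(k)}$. Now $\E\cap[0,k]$ is the union of the sets $(\D\cap[0,k-i])+i$ for $0\le i\le k$. So $k-i\in(\D\cap[0,k-i])^{(k)}$ for some such $i$. Proposition~\ref{upper} forces $i=0$.
\end{proof}

\begin{prop}
\label{wo}
The set $\D$ is well-ordered if and only if the model is one-sided.
\end{prop}

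\begin{proof}
If the model is not one-sided, then by Proposition~\ref{basic}(3) there is a strictly decreasing sequence in $\E\cap(1,2)$. Each term lies in $\D$ or in $\D+1$, so $\D$ is not well-ordered.

For formulas without subtraction, Corollary~\ref{formcor} covers each bounded part of $\D$ by finitely many well-ordered sets. For one-sided circuits, suppose $\D$ contains a strictly decreasing sequence. Corollary~\ref{subseq} then gives a regular scheme $S$ with instances of defect greater than $\dft(S)$, contrary to Proposition~\ref{nosub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{upper} and~\ref{lower} give $\min\D^{(k)}=k$, and they verify the hypotheses of Proposition~\ref{ms}. That proposition and Proposition~\ref{wo} give the other claims. In the well-ordered case the order type of $\D$ is $\sup_k\omega^k=\omega^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{selfsim}]
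For formulas without division, $\E'\subseteq\E+1$ by Corollary~\ref{formcor}. For circuits without subtraction, Corollary~\ref{subseq} and Proposition~\ref{nosub} give $\D'\subseteq\E+1$, and so again $\E'\subseteq\E+1$. By Proposition~\ref{basic}(2) we have $\E'=\E+1$ in both cases.

Hence $\E$ is closed, and its set of isolated points is $\E\setminus(\E+1)=\D_{st}$. The isolated points of a countable closed subset of $\R$ are dense in it. Since $\D_{st}\subseteq\D\subseteq\E$, we conclude that $\overline{\D}=\E$. This proves the two identities. The order isomorphism follows from Propositions~\ref{basic}(3) and~\ref{twosided}.

Now consider formulas with division. Either identity would imply $\overline{\D}\subseteq\D+\Z$; for the second, subtract $1$ repeatedly until an isolated point is reached. But the integers $(3^a+1)/2$ have bounded defects, and any limit of these defects is congruent to $3\log_32$ modulo $1$. No defect $\dft(n)$ is in that class, since $(2n)^3$ is not a power of $3$.
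\end{proof}

\section{Variants of the main theorem}
\label{variants}

In this section $x=1$ and $\div\in\Omega$, and intermediate results may be any positive rational numbers. The set $\D$ still consists of the defects of integers.

\begin{thm}
With fractions allowed:
\begin{enumerate}
\item Theorem~\ref{main} holds for formulas, and for circuits without subtraction.
\item For circuits with all four operations, $\D$ is not well-ordered and $\overline{\D}$ is homeomorphic to $\omega^\omega$. There is $c>0$ such that $ck-1\le\min\D^{(k)}\le k$ for all $k\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Our proofs for formulas never used that divisions are exact, so consider circuits. For a fraction in lowest terms let $h(p/q)=\log\max(|p|,|q|)$ be its height. We have $h(a\circ b)\le h(a)+h(b)+1$ and $h(a^2)=2h(a)$, and $h(a\circ a)\le h(a)+1$ when $\circ$ is not $\times$. Since $h(a_0)=0$, induction gives $h(a_i)\le2^{i-1}$. So Proposition~\ref{basic} still holds, and $\D$ is not well-ordered, as in Proposition~\ref{wo}. Call $\ell-1-\log h(a_\ell)$ the \emph{height defect} of a circuit with $a_\ell\ne1$. For integer values it is the usual defect. The proof of Lemma~\ref{schemes}, with $h$ in place of $\log^+$, applies to all circuits of height defect at most $s$.

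\emph{Circuits without subtraction.} Extend the defect to all positive rationals $v\ne1$ by $\dft(v)=\cpx{v}-1-\log|\log v|$, and let $\E^*$ be the set of these defects plus nonnegative integers. Since $|\log v|\le h(v)$, we have $\E^*\subseteq[0,\infty)$. It suffices to prove $(\E^*)'\subseteq\E^*+1$. This gives Proposition~\ref{upper}, and the rest follows as before.

Take a convergent sequence of distinct extended defects. As in Corollary~\ref{subseq}, we may assume that they come from instances of one scheme with $\min k_j\to\infty$. Without subtraction, \eqref{growth} holds with $|\log|$ in place of $\log^+$. Repeat the proof of Proposition~\ref{asymp} with this change, using $Y_j^{-1}$ as the $j$th indeterminate whenever $R_{j-1}$ is eventually less than $1$. Since the defects are bounded, it shows that $R_0\ne1$, that every $d_j\ne0$, and that the limit is
\[
m-1-\log|d_1\cdots d_t\log R_0|.
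\]
Now argue as in Proposition~\ref{nosub}, replacing a gate $g$ of level $j$ by $y^{|e_j(g)|}$. For a near product or quotient, $|e_j(g)|$ is the sum or the absolute difference of the corresponding numbers for its operands, so one step suffices. For a sum or a far gate, $|e_j(g)|$ is $0$ or agrees with the number for an operand, so no step is needed. If a gate of the latter kind occurs at a positive level, we compute $R_0^{|d_1\cdots d_t|}$ in fewer than $m$ steps, and the limit lies in $\E^*+1$. If none occurs, each $R_j$ with $j\ge1$ is a power of $Y_j$ and the defects are all equal, a contradiction.

\emph{Circuits with all four operations.} We use a standard height estimate. Let $f\in\Q(Y)$ be a quotient of coprime polynomials whose larger degree is $D$ and whose coefficients have height at most $A$. Then, for rational $y$ at which $f$ is defined,
\begin{equation}
\label{height}
h(f(y))=D\,h(y)+O_D(A+1).
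\end{equation}
The upper bound and the case $D=0$ are immediate. For the lower bound, write $f$ as a quotient of integral forms $U(Y,Z)$ and $V(Y,Z)$ of degree $D$. Their resultant times $Y^{2D-1}$, and their resultant times $Z^{2D-1}$, are combinations of $U$ and $V$ by integral forms of degree $D-1$ with coefficients of height $O_D(A+1)$. At coprime integers this bounds $\gcd(U,V)$ from above and $\max(|U|,|V|)$ from below, as required.

We claim that the height defects of the instances of a scheme have a limit in $[0,\infty]$ as $\min k_j\to\infty$, provided there are such instances. Suppose $h(Y_i)/L_i$ has a positive limit for each $i\le j$. A rational root of a nonzero polynomial of bounded degree, with coefficients of height at most $A$, has height $O(A+1)$. So by induction on the number of variables, any fixed nonzero polynomial over $\Q$ in $Y_1,\ldots,Y_j$ is eventually nonzero on the instances.

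Write $R_j$ in lowest terms, and let $D_j$ be the larger of the degrees in $Y_j$ of its numerator and denominator. Their leading coefficients and their resultant in $Y_j$ are eventually nonzero, so \eqref{height} gives
\[
h(R_j)=D_jh(Y_j)+O(L_{j-1}).
\]
As in Proposition~\ref{asymp}, the height defects therefore tend to $\infty$ if $R_0=1$ or some $D_j=0$. Otherwise they tend to $m-1-\log(D_1\cdots D_t\,h(R_0))$. This proves the claim.

It follows by induction on $t$ that the height defects of a scheme with $t$ power gates have empty $(t+1)$st derived set. Indeed, as in \eqref{cover}, those outside any neighborhood of the limit come from finitely many schemes with $t-1$ power gates, so the $t$th derived set has at most one point. Lemma~\ref{schemes} now gives $\D^{(k)}\subseteq[k/C-1,\infty)$. The proof of Proposition~\ref{lower}, without its last sentence, shows that $\D^{(k)}$ meets $[0,k]$. Finally, apply Proposition~\ref{ms}(1).
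\end{proof}

\begin{rem}
\label{obstacle}
Heights alone cannot give $\min\D^{(k)}=k$ in part (2). For $a<b<c$, the number $2^{2^a}/2^{2^c}+2^{2^b}$ has a circuit of size $c+3$, with height defect
\[
c+2-\log\log\big(1+2^{2^c+2^b-2^a}\big).
\]
Letting $a$, then $b-a$, then $c-b$ tend to infinity shows that $2$ lies in the third derived set of the height defects. So a proof of equality would have to use that the final value is an integer.
\end{rem}

\end{document}
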